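\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mis}{\textsc{MIS}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Grow}{\mathtt{Grow}}
\newcommand{\F}{\mathcal F}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Approximating independent sets in graphs\\ excluding any bipartite graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
As an algorithmic counterpart of the Erd\H{o}s-Hajnal conjecture, Bonnet, Thomass\'e, Tran and Watrigant conjectured that forbidding any induced subgraph $H$ makes \textsc{Maximum Independent Set} (\mis) approximable within $n^{1-\delta}$ for some $\delta>0$. We prove this for every bipartite graph $H$, with quasi-polynomial time in place of polynomial time.

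More precisely, if $H$ has a side of size $s\ge2$, then for every $\varepsilon>0$ we give a deterministic $\OPT^{1-1/s+\varepsilon}$-approximation in $H$-free graphs, running in time $n^{O(\log^2 n)}$. Thus the ratio known for bicliques essentially holds for all bipartite graphs. For every $s$, the exponent $1-1/s$ is best possible unless NP has randomized quasi-polynomial algorithms. If the other side of $H$ has no twins, $s$ can be replaced by $s-1$. For instance, we obtain an $\OPT^{1/2+\varepsilon}$-approximation in $C_6$-free graphs. The analysis rests on a version of the Sauer-Shelah lemma for a ground set which is chosen adaptively but examined with a delay.
\end{abstract}

\section{Introduction}

The \textsc{Maximum Independent Set} problem (\mis) asks for a largest set of pairwise non-adjacent vertices in a graph $G$. We write $\alpha(G)$ or $\OPT$ for the size of such a set, and $n$ for the number of vertices. For every $\varepsilon>0$, approximating \mis{} within $n^{1-\varepsilon}$ is NP-hard~\cite{Hastad,Zuckerman}. This excludes quasi-polynomial algorithms as well, unless all of NP has such algorithms.

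A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$. Erd\H{o}s and Hajnal~\cite{EH} conjectured that $H$-free graphs have a clique or an independent set of polynomial size. Bonnet, Thomass\'e, Tran and Watrigant~\cite{BTTW} proposed the following \emph{improved approximation conjecture}, and derived it from a constructive form of the Erd\H{o}s-Hajnal conjecture.

\begin{conjecture}[\cite{BTTW}]\label{conj}
For every graph $H$ there is $\delta>0$ such that \mis{} has a randomized polynomial-time $n^{1-\delta}$-approximation in $H$-free graphs.
\end{conjecture}

They showed that the graphs $H$ satisfying Conjecture~\ref{conj} are closed under substitution. They also showed that local search is an $O(\OPT^{1-1/s})$-approximation in $K_{s,s}$-free graphs. Dvo\v{r}\'ak, Feldmann, Rai and Rz\k{a}\.zewski~\cite{DFRR} independently obtained this ratio in $K_{s,r}$-free graphs for all $r\ge s$, and Bonnet~\cite{Bonnet} recently proved that its exponent is optimal as $r$ grows. When every component of $H$ is a path or a subdivided claw, \mis{} can be solved exactly in quasi-polynomial time~\cite{claws}.

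Other positive cases come from progress on the Erd\H{o}s-Hajnal conjecture itself, which is now known for $C_5$~\cite{C5} and for all paths~\cite{Nguyen,HZZ}. The results covering large families of graphs typically need a second forbidden graph. This is the case for cycles~\cite{NSS3}, where the complement of a cycle is also excluded, and for forests~\cite{NSStrees}, where a clique is excluded. It is also the case for graphs of bounded VC-dimension~\cite{FPS,NSS6,SWZ}, which exclude a bipartite graph, a co-bipartite graph and a split graph. Excluding only a bipartite graph is a much weaker assumption. We know of no published $n^{1-\delta}$-approximation in $C_6$-free graphs, even in quasi-polynomial time.

\paragraph*{Results and organization of the paper.}
We handle all bipartite graphs at once. Adding isolated vertices to $H$ if needed, we may assume that the side we consider has at least two vertices.

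\begin{theorem}\label{thm:main}
Let $H$ be a bipartite graph with bipartition $(P,Q)$, where $s:=|P|\ge2$. Let $d:=s-1$ if the vertices of $Q$ have pairwise distinct neighborhoods, and $d:=s$ otherwise. For every $\varepsilon>0$, there is a deterministic algorithm which, given an $H$-free graph $G$, finds an independent set of size at least $\alpha(G)^{1/d-\varepsilon}$ in time $n^{O(\log^2n)}$.
\end{theorem}

The constant in the running time depends on $H$ and $\varepsilon$. The ratio is $\OPT^{1-1/d+\varepsilon}$, which is stronger than the bound in terms of $n$ requested by Conjecture~\ref{conj}. It equals $\OPT^{1/2+\varepsilon}$ for $C_6$, and $\OPT^{2/3+\varepsilon}$ for $C_8$ and for the cube.

Since our running time is not polynomial, Theorem~\ref{thm:main} does not prove Conjecture~\ref{conj} for bipartite graphs as it is stated. It does show that \emph{a hereditary class on which \mis{} is NP-hard to approximate within $n^{1-\varepsilon}$ for all $\varepsilon>0$ must contain every bipartite graph}, unless NP has quasi-polynomial algorithms. It also determines the optimal exponent in quasi-polynomial time as a function of $s$.

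Section~\ref{sec:traces} contains the counting lemma behind the analysis, and Section~\ref{sec:algo} proves Theorem~\ref{thm:main}. In Section~\ref{sec:more} we treat vertex weights, coloring, and some non-bipartite graphs $H$. In Section~\ref{sec:tight} we deduce from the hardness result of~\cite{Bonnet} that our exponent is tight.

We use three ideas from earlier work. Guessing $O(\log n)$ vertices of an optimal solution, in order to remove all vertices with many neighbors in it, comes from the approximation schemes of Chudnovsky, Pilipczuk, Pilipczuk and Thomass\'e~\cite{CPPT}. Grouping vertices with almost equal neighborhoods, at increasingly fine precision, is central in~\cite{FPS,NSS6}, and our way of summing the errors is the usual chaining argument. Finally, we count with the order-shattered sets of Anstee, R\'onyai and Sali~\cite{ARS}.

\paragraph*{Notations and definitions.}
We write $[i,j]$ for the set of integers from $i$ to $j$, and $[j]$ for $[1,j]$. The open and closed neighborhoods of a vertex $v$ are $N(v)$ and $N[v]$. For a set $X$, we let $N(X):=\bigcup_{v\in X}N(v)$ and $N[X]:=N(X)\cup X$. The \emph{traces} of a family of sets $\mathcal R$ on a set $T$ are the sets $R\cap T$ with $R\in\mathcal R$, and $T$ is \emph{shattered} if all its subsets are traces. By the Sauer-Shelah lemma~\cite{Sauer,Shelah}, a family shattering no set of size $D$ has at most $(k+1)^D$ traces on any $k$ points.

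Until the end of Section~\ref{sec:algo}, we fix $H,P,Q,s,d$ as in Theorem~\ref{thm:main}, and a nonempty $H$-free graph $G$. We set $t:=1$ if $d=s-1$, and $t:=|Q|$ otherwise. In both cases, at most $t$ vertices of $Q$ have the same neighborhood.

\section{Counting traces}\label{sec:traces}

\subsection{Traces between two independent sets}

The following observation is our only use of the fact that $G$ is $H$-free.

\begin{observation}\label{obs}
Let $I$ and $S$ be independent sets of $G$, not necessarily disjoint.
\begin{enumerate}
\item For every $T\subseteq S$ of size $s$, there is $Y\subseteq T$ such that fewer than $t$ vertices $v\in I$ satisfy $N[v]\cap T=Y$.
\item The family $\{N[v]:v\in I\}$ has at most $(k+1)^{s+t}$ traces on any $k$ vertices of $S$.
\end{enumerate}
\end{observation}

\begin{proof}
Suppose that the first item fails for $T$. Then $T\subseteq N[v]$ for some $v\in I$. As $T$ is independent and $s\ge2$, we have $v\notin T$. So all vertices of $T$ are adjacent to $v$, and $T\cap I=\emptyset$. Identify $T$ with $P$. We can now pick distinct vertices of $I$ with the same neighborhoods in $T$ as the vertices of $Q$. This gives an induced copy of $H$, a contradiction.

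If $s+t$ vertices of $S$ were shattered, every trace on $s$ of them would be realized by at least $2^t\ge t$ vertices of $I$. Hence the second item follows from the first and the Sauer-Shelah lemma.
\end{proof}

We also need the $\varepsilon$-net theorem, in the following standard form.

\begin{lemma}[\cite{HW,BEHW}]\label{lem:net}
Let $\mathcal R$ be a family of subsets of a nonempty finite set $J$, with at most $(k+1)^D$ traces on any $k$ points. Let $0<\rho<1$ and $m\ge8/\rho$. Draw $m$ elements of $J$ uniformly and independently. The probability that some member of $\mathcal R$ of size at least $\rho|J|$ contains none of them is at most $2(2m+1)^D2^{-\rho m/2}$.
\end{lemma}

\subsection{A Sauer-Shelah lemma for intervals}

Our algorithm tests vertices against independent sets which depend on the results of earlier tests. There is thus no single ground set to which the Sauer-Shelah lemma applies. However, each test is prepared some time before it is performed, and we will be able to control the tests that are pending at the same time. We show here that this is enough.

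\begin{definition}[\cite{ARS}]
A family $\F\subseteq\{0,1\}^M$ \emph{order-shatters} a set $T\subseteq[M]$ if it has members $f_Y$, for $Y\subseteq T$, such that:
\begin{itemize}
\item for $j\in T$, we have $f_Y(j)=1$ if and only if $j\in Y$;
\item for $Y\neq Y'$, the first coordinate on which $f_Y$ and $f_{Y'}$ differ belongs to $T$.
\end{itemize}
\end{definition}

Every subset $T'$ of an order-shattered set is order-shattered, as witnessed by the $f_Y$ with $Y\subseteq T'$. We include the short proof of the next lemma.

\begin{lemma}[\cite{ARS}]\label{lem:order}
Every family $\F\subseteq\{0,1\}^M$ order-shatters at least $|\F|$ sets.
\end{lemma}

\begin{proof}
We use induction on $M$, the case $M=0$ being clear. Let $\F'$ be the set of words of length $M-1$ with at least one extension in $\F$, and $\F''$ the set of those with two. Then $|\F|=|\F'|+|\F''|$. If $\F'$ order-shatters $T$, then so does $\F$, by extending each $f_Y$ to a member of $\F$. If $\F''$ order-shatters $T$, then $\F$ order-shatters $T\cup\{M\}$, by using both extensions of each $f_Y$. The sets obtained in these two ways are distinct.
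\end{proof}

For $\F\subseteq\{0,1\}^M$ and $p\in[0,M]$, let $\F_p$ be the set of words of length $p$ which are a prefix of at least $t$ members of $\F$.

\begin{lemma}\label{lem:intervals}
Let $\theta\ge2$, and let $m_0,m_1,\dots$ be non-negative integers with $\sum_{a}m_a\theta^{-a}\le1$. Assign to each coordinate $j\in[M]$ a nonempty interval of $[\ell]$, so that each interval $[h,g]$ is assigned at most $m_{g-h}$ times. Let $\F\subseteq\{0,1\}^M$ be such that no $\F_p$ order-shatters a set of $s$ coordinates whose intervals have a common point. Then $|\F|\le2t\,\theta^{d\ell}$.
\end{lemma}

\begin{proof}
Let $b_k$ be the number of sets of coordinates whose intervals are pairwise disjoint and contained in $[k]$. We have $b_0=1$. Considering the interval that contains $k$, if there is one, we get by induction
\[
b_k\le b_{k-1}+\sum_{a=0}^{k-1}m_ab_{k-1-a}\le\theta^{k-1}\Big(1+\sum_a m_a\theta^{-a}\Big)\le\theta^k.
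\]
In particular, $M\le b_\ell\le\theta^\ell$.

If $\F_p$ order-shatters $T$, then every point lies in the intervals of at most $s-1$ coordinates of $T$. By greedy coloring of intervals, $T$ is a union of $s-1$ sets with pairwise disjoint intervals. Lemma~\ref{lem:order} therefore gives $|\F_p|\le\theta^{(s-1)\ell}$ for all $p$.

If $d=s-1$, then $t=1$ and $\F=\F_M$, so we are done. Otherwise $t\ge2$, and we may assume $|\F|\ge t$. Then $\F_0$ contains the empty word, while $\F_M=\emptyset$. Map each member of $\F$ to its longest prefix lying in some $\F_p$. A given word is the image of at most $2(t-1)$ members, namely at most $t-1$ for each value of the next bit. Hence $|\F|\le2tM\theta^{(s-1)\ell}\le2t\,\theta^{s\ell}$.
\end{proof}

\section{Excluding a bipartite graph}\label{sec:algo}

We first describe the idea. To find an independent set of size about $2^h$, we recursively find a set $J$ of size about $2^{h-1}$, and then a second such set $A$ whose neighborhood covers only a small part of $J$. We return $A$ together with the uncovered part of $J$.

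To keep $N[A]\cap J$ small, we could require all vertices of $A$ to have the same trace on $J$. This would cost a factor $2^{\Theta(h)}$ of the optimum at height $h$, which is far too much. We impose the condition gradually instead. At depth $a$ below the call that builds $A$, the available vertices must have the same trace on $J$ up to a fraction slightly smaller than $2^{-a}$. As only $2^a$ calls at that depth contribute to $A$, the total error is small.

A call now has constraints coming from many of its ancestors. The sets $J$ of these ancestors, with their covered vertices removed, form a single independent set. Lemma~\ref{lem:intervals} will then show that all the constraints together cost only a factor of about $2^d$ per level.

\subsection{The algorithm}

Let $\delta\in(0,1/4)$ be a rational number, to be chosen at the end, and let $\theta:=2^{1+3\delta}$. For an integer $L$ and all $a\ge0$, we set
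\[
\rho_a:=2^{-(1+\delta)\max(a,L)},\qquad \lambda:=\rho_0,\qquad
m_a:=\begin{cases}\lfloor2^{(1+2\delta)a}\rfloor&\text{if }a>L,\\0&\text{otherwise.}\end{cases}
\]
We fix $L$ so large that $\rho_am_a\ge8$ for all $a>L$, and
\begin{align}
\lambda+\sum_{a\ge0}2^{a+1}\rho_a&\le\delta,\label{eq:chain}\\
\sum_{a>L}2(2m_a+1)^{2(s+t)}2^{-\rho_am_a/2}&\le\delta,\label{eq:net}\\
\sum_{a>L}m_a\theta^{-a}&\le1.\label{eq:count}
\end{align}
This is possible: the terms of~\eqref{eq:chain} with $a\le L$, together with $\lambda$, add up to $O(2^{-\delta L})$, and the remaining sums are tails of convergent series. The value of $L$ depends only on $H$ and $\delta$. Finally, let
\[
\gamma:=\delta\lambda,\qquad q:=\lfloor\gamma^{-1}\ln n\rfloor+1,\qquad k_0:=1,\qquad k_h:=2k_{h-1}-\lfloor\delta k_{h-1}\rfloor.
\]
Note that $k_h\ge(2-\delta)^h$.

Fix an integer $\ell\ge0$. The procedure $\Grow$ is given in Figure~\ref{fig}, and the initial call is $\Grow(\ell,V(G),())$. All arbitrary choices follow a fixed order, so the procedure is deterministic.

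\begin{figure}[ht]
\begin{algorithmic}[1]
\Require a height $h\le\ell$, a set $U\subseteq V(G)$, and disjoint sets $(S_h,\dots,S_{\ell-1})$ whose union is independent
\Ensure an independent subset of $U$ of size $k_h$, or FAIL
\If{$h=0$}
  \State \Return $\{v\}$ for some $v\in U$, or FAIL if $U=\emptyset$
\EndIf
\ForAll{$c\in U$ and $X\subseteq U$ with $|X|\le q$}
  \State $W\gets\{v\in U\setminus N(X): |(N[v]\setminus N[c])\cap S_g|\le\rho_{g-h}k_g\text{ for all }g\in[h,\ell-1]\}$
  \State $J\gets\Grow(h-1,\,W,\,(\emptyset,S_h,\dots,S_{\ell-1}))$\label{line:first}
  \If{$J\neq$ FAIL}
    \State $W'\gets\{v\in W:|N[v]\cap J|\le\lambda k_{h-1}\}$
    \State $A\gets\Grow(h-1,\,W',\,(J,S_h\setminus N[J],\dots,S_{\ell-1}\setminus N[J]))$\label{line:second}
    \If{$A\neq$ FAIL}
      \State \Return $k_h$ vertices of $A\cup(J\setminus N[A])$\label{line:return}
    \EndIf
  \EndIf
\EndFor
\State \Return FAIL
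\end{algorithmic}
\caption{The procedure $\Grow(h,U,(S_h,\dots,S_{\ell-1}))$.}\label{fig}
\end{figure}

\subsection{Successful calls}

The next lemma shows in particular that line~\ref{line:return} always has enough vertices to return. It also shows that $J$ is independent, so the input of the call in line~\ref{line:second} is as required.

\begin{lemma}\label{lem:success}
If $\Grow(h,U,(S_h,\dots,S_{\ell-1}))$ does not fail, it returns an independent set $B\subseteq U$ of size $k_h$. Moreover, there is $c\in U$ such that for all $g\in[h,\ell-1]$,
\[
|(N[B]\setminus N[c])\cap S_g|\le E(g,h),\qquad\text{where }E(g,h):=k_g\sum_{i=1}^h2^{h-i+1}\rho_{g-i}.
\]
\end{lemma}

\begin{proof}
We use induction on $h$. For $h=0$, let $c$ be the returned vertex. For $h\ge1$, let $c,W,J,W',A$ be as in the successful iteration. Let $c_1\in W$ and $c_2\in W'$ be the vertices given by the induction hypothesis for $J$ and $A$.

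Apply the induction hypothesis for $A$ with $g=h-1$. Since $c_2\in W'$, inequality~\eqref{eq:chain} gives
\[
|N[A]\cap J|\le|N[c_2]\cap J|+E(h-1,h-1)\le\Big(\lambda+\sum_{a\ge0}2^{a+1}\rho_a\Big)k_{h-1}\le\delta k_{h-1}.
\]
So the independent set $A\cup(J\setminus N[A])$ has at least $2k_{h-1}-\lfloor\delta k_{h-1}\rfloor=k_h$ vertices.

Now let $g\ge h$. Every vertex of $(N[B]\setminus N[c])\cap S_g$ belongs to one of the four sets
\begin{gather*}
(N[J]\setminus N[c_1])\cap S_g,\qquad(N[A]\setminus N[c_2])\cap(S_g\setminus N[J]),\\
(N[c_1]\setminus N[c])\cap S_g,\qquad(N[c_2]\setminus N[c])\cap S_g.
\end{gather*}
The first two have size at most $E(g,h-1)$ by induction. The last two have size at most $\rho_{g-h}k_g$, because $c_1,c_2\in W$. The sum of these four bounds is $E(g,h)$.
\end{proof}

\subsection{Failing calls}

\begin{lemma}\label{lem:failure}
If $\Grow(\ell,V(G),())$ fails, then
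$\displaystyle\alpha(G)\le\frac{2t}{\gamma}\left(\frac{\theta^d}{(1-\delta)^2}\right)^{\ell}$.
\end{lemma}

\begin{proof}
Let $I$ be a maximum independent set. We distribute its vertices along a random tree of failing calls, and record a binary word for each vertex. We then bound the number of words with Lemma~\ref{lem:intervals}. The randomness is used only in this proof.

\medskip\noindent\textbf{The tree.}
Each node $x$ has a height $h$, a failing call $\Grow(h,U^x,(S^x_h,\dots,S^x_{\ell-1}))$, and a nonempty set $I^x\subseteq I\cap U^x$. We say that the vertices of $I^x$ \emph{visit} $x$. The root has the initial call and the set $I$. The call of a child of $x$ will be one of the recursive calls made by the call of $x$, and the children of $x$ will be visited by disjoint subsets of $I^x$. We count a node among its own ancestors.

For a node $y$ of height $g<\ell$, let $J^y:=S^y_g$. This set is empty if the call of $y$ comes from line~\ref{line:first}, and is an independent set of size $k_g$ if it comes from line~\ref{line:second}. The sets $U^x$ and $S_g^x$ only shrink as we go down the tree. Thus, if $y$ is an ancestor of $x$, then
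\begin{equation}\label{eq:light}
S^x_g\subseteq J^y\qquad\text{and}\qquad|N[v]\cap J^y|\le\lambda k_g\ \text{ for all }v\in U^x.
\end{equation}

The \emph{coordinates} are the triples $(g,h,i)$ with $1\le h\le g<\ell$ and $i\in[m_{g-h}]$. Such a coordinate has \emph{level} $h$ and interval $[h,g]$. We order the coordinates by decreasing level, breaking ties arbitrarily.

We build the tree in rounds $h=\ell,\ell-1,\dots,1$. Before round $h$, all nodes of height at least $h$ are defined. For every coordinate $j=(g,h,i)$ of level $h$, and every node $y$ of height $g$ with $J^y\neq\emptyset$, draw a uniform vertex $r(y,j)\in J^y$, independently of all other draws. This vertex is shared by all the descendants of $y$.

Let $x$ be a node of height $h$, let $j=(g,h,i)$, and let $y$ be the ancestor of $x$ of height $g$. For $v\in I^x$, set
\[
\varphi_v(j):=\begin{cases}1&\text{if }J^y\neq\emptyset\text{ and }r(y,j)\in N[v]\cap S^x_g,\\0&\text{otherwise.}\end{cases}
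\]
Partition $I^x$ into \emph{classes} according to the values of $\varphi_v$ on the coordinates of level $h$. Call $x$ \emph{bad} if there are $v,c$ in the same class and $g\in[h,\ell-1]$ with
\begin{equation}\label{eq:bad}
|(N[v]\setminus N[c])\cap S^x_g|>\rho_{g-h}k_g.
\end{equation}
If $x$ is bad, we \emph{discard} all vertices of $I^x$. Otherwise, the classes of size less than $1/\gamma$ are declared \emph{terminal}, and each other class $C$ gives one child of $x$, as follows.

Choose $c\in C$. Choose also $X\subseteq C$ with $|X|\le q$, such that every vertex of $G$ with at least $\gamma|C|$ neighbors in $C$ has a neighbor in $X$. Such a set exists, since $q$ random elements of $C$ fail with probability at most $ne^{-\gamma q}<1$. Consider the iteration $(c,X)$ of the call of $x$. As $C$ is independent and $x$ is not bad, we have $C\subseteq W$.
\begin{itemize}
\item If the call in line~\ref{line:first} fails, the child receives this call and the set $C$.
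\item Otherwise this call returns a set $J$. The call in line~\ref{line:second} then fails, because the call of $x$ fails. The child receives this second call and the set $C\cap W'$. We discard $C\setminus W'$.
\end{itemize}
In the second case, each $u\in J$ satisfies $|N[u]\cap C|\le\gamma|C|$. Indeed, if $u\in C$ then $N[u]\cap C=\{u\}$, and if $u\notin C$ we use that $u\notin N(X)$. Double counting gives
\[
|C\setminus W'|\cdot\lambda k_{h-1}\le k_{h-1}\gamma|C|,
\]
that is, $|C\setminus W'|\le\delta|C|$. In both cases, at least $(1-\delta)|C|>0$ vertices visit the child.

This completes the construction. No node of height $0$ is ever created, since a call of height $0$ on a nonempty set succeeds. Hence each vertex of $I$ is either discarded or in a terminal class. Let $I^*$ be the union of the terminal classes.

\medskip\noindent\textbf{Many vertices are not discarded.}
Condition on the rounds preceding round $h$, and let $x$ be a node of height $h$. We claim that $x$ is bad with probability at most $\delta$.

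Fix $g\in[h,\ell-1]$, and let $y$ be the ancestor of $x$ of height $g$. If $g-h\le L$ or $J^y=\emptyset$, then~\eqref{eq:light} rules out~\eqref{eq:bad}. Otherwise, consider the family
\[
\mathcal R:=\{(N[v]\setminus N[c])\cap S^x_g: v,c\in I^x\}
\]
of subsets of $J^y$. It is determined by the earlier rounds. By Observation~\ref{obs}, it has at most $(k+1)^{2(s+t)}$ traces on any $k$ points. If $v$ and $c$ are in the same class, their set in $\mathcal R$ contains none of the $m_{g-h}$ vertices drawn from $J^y$ in this round. We apply Lemma~\ref{lem:net} with $\rho=\rho_{g-h}$ and sum over $g$. The claim follows from~\eqref{eq:net}.

In each round, the expected number of non-discarded vertices is thus multiplied by at least $(1-\delta)^2$. We fix an outcome of the draws for which
\begin{equation}\label{eq:many}
|I^*|\ge(1-\delta)^{2\ell}|I|.
\end{equation}

\medskip\noindent\textbf{There are few terminal classes.}
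For $v\in I^*$, complete $\varphi_v$ with zeros on the coordinates where it is not yet defined, and let $\F:=\{\varphi_v:v\in I^*\}$. By induction from the root, we have the following property.
\begin{itemize}
\item[$(\ast)$] Let $v,w\in I^*$ be such that $\varphi_v$ and $\varphi_w$ agree on all coordinates of level larger than $\tau$. If $w$ visits a node of height $\tau$, then $v$ visits the same node.
\end{itemize}
Indeed, at each higher node, $v$ is in the same class as $w$. This class is not terminal, and $v$ is not discarded, so $v$ follows $w$ to the child. It follows from $(\ast)$ that two vertices with the same word are in the same terminal class. Therefore $|\F|\ge\gamma|I^*|$.

We now check the hypothesis of Lemma~\ref{lem:intervals}. Suppose that some $\F_p$ order-shatters a set $T$ of $s$ coordinates whose intervals all contain a point $\tau$. Let $(f_Y)_{Y\subseteq T}$ be the corresponding members of $\F_p$. Let $I_Y$ be the set of those $v\in I^*$ for which $f_Y$ is a prefix of $\varphi_v$. Then $|I_Y|\ge t$ for every $Y$.

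The words $f_Y$ agree before the first coordinate of $T$. As the coordinates of $T$ have level at most $\tau$, the words agree on all coordinates of level larger than $\tau$. A vertex of $I_T$ has the value $1$ on $T$, so it visits a node of height at most $\tau$, and hence a node $z$ of height $\tau$. By $(\ast)$, the vertices of all the sets $I_Y$ visit $z$.

For $j=(g,h,i)\in T$ we have $g\ge\tau$, so $z$ has an ancestor $y$ of height $g$. Since the vertices of $I_T$ have the value $1$ on $j$, the vertex $u_j:=r(y,j)$ is defined and belongs to $S^x_g$ for some descendant $x$ of $z$ (possibly $z$ itself). Hence $u_j\in S^z_g$. So all the vertices $u_j$, for $j\in T$, lie in the independent set $S^z_\tau\cup\dots\cup S^z_{\ell-1}$. We claim that
\begin{equation}\label{eq:true}
\text{for all }Y\subseteq T,\ v\in I_Y\text{ and }j\in T,\qquad u_j\in N[v]\iff j\in Y.
\end{equation}
If $j\in Y$, then $\varphi_v(j)=1$, so $u_j\in N[v]$. Assume now that $j=(g,h,i)\notin Y$, and take $w\in I_{Y\cup\{j\}}$. The first coordinate on which $f_Y$ and $f_{Y\cup\{j\}}$ differ belongs to $T$, so it is $j$. As $\varphi_w(j)=1$, the vertex $w$ visits a node $x$ of height $h$ with $u_j\in S^x_g$. By $(\ast)$, the vertex $v$ also visits $x$. Thus $\varphi_v(j)=0$ means that $u_j\notin N[v]$. This proves~\eqref{eq:true}.

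By~\eqref{eq:true}, the $s$ vertices $u_j$ are distinct, and each of their subsets is the trace of $N[v]$ for at least $t$ vertices $v\in I$. This contradicts Observation~\ref{obs}.

In view of~\eqref{eq:count}, Lemma~\ref{lem:intervals} applies and gives $\gamma|I^*|\le|\F|\le2t\,\theta^{d\ell}$. Together with~\eqref{eq:many}, this is the desired bound.
\end{proof}

\subsection{Ratio and running time}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\kappa:=\theta^d/(1-\delta)^2$ and $\beta:=\log(2-\delta)/\log\kappa$. When $\delta$ tends to $0$, $\kappa$ tends to $2^d$ and $\beta$ tends to $1/d$. We choose $\delta$ such that $\beta\ge1/d-\varepsilon/2$.

Run $\Grow(\ell,V(G),())$ for $\ell=0,1,2,\dots$ until it fails. The run with $\ell=0$ succeeds. By Lemma~\ref{lem:success}, the first failure occurs for some $\ell=O(\log n)$. By Lemmas~\ref{lem:success} and~\ref{lem:failure}, the preceding run returned an independent set of size
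\[
k_{\ell-1}\ge(2-\delta)^{\ell-1}=\big(\kappa^{\ell-1}\big)^\beta\ge\Big(\frac{\gamma\,\alpha(G)}{2t\kappa}\Big)^\beta.
\]
This is at least $\alpha(G)^{1/d-\varepsilon}$ whenever $\alpha(G)$ exceeds a constant $\alpha_0$ depending only on $H$ and $\varepsilon$. We also try all sets of at most $\alpha_0$ vertices, and output the largest independent set found.

Each call makes $n^{O(q)}=n^{O(\log n)}$ recursive calls, and spends polynomial time on preparing each of them. The depth of the recursion is $O(\log n)$, so the total time is $n^{O(\log^2n)}$.
\end{proof}

\section{Weights, coloring and substitution}\label{sec:more}

\begin{corollary}
Let $H$ and $d$ be as in Theorem~\ref{thm:main}, and let $0<\beta<1/d$. In $H$-free graphs, one can compute in time $n^{O(\log^2n)}$:
\begin{enumerate}
\item an $O(\alpha(G)^{1-\beta})$-approximation of a maximum weight independent set, for any positive weights;
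\item a proper coloring with $O(\chi(G)^\beta n^{1-\beta})$ colors.
\end{enumerate}
\end{corollary}

\begin{proof}
We use Theorem~\ref{thm:main} with $\varepsilon=1/d-\beta$. For the first item, run the algorithm on the vertices of weight at least $w$, for each vertex weight $w$. Let $z$ be the largest weight of a returned set. If an optimal solution has weights $w_1\ge\dots\ge w_k$, then $z\ge w_i\,i^\beta$ for all $i$. Hence its weight is at most $z\sum_{i\le k}i^{-\beta}=O(z\,\alpha(G)^{1-\beta})$.

For the second item, repeatedly find an independent set, give it a new color and delete it. When $m$ vertices remain, the set found has size at least $(m/\chi(G))^\beta$. Share the cost of each color equally among its vertices. The vertex which is $i$-th from the end in the order of deletion pays at most $(\chi(G)/i)^\beta$. Summing over $i\le n$ gives the bound.
\end{proof}

Theorem~\ref{thm:main} also reaches non-bipartite graphs. It is proved in~\cite{BTTW} that if $H_1$ and $H_2$ satisfy Conjecture~\ref{conj}, then so does every graph obtained by substituting $H_2$ for a vertex of $H_1$. The proof is a randomized polynomial-time algorithm which uses the two given algorithms as black boxes. It therefore applies to quasi-polynomial algorithms too.

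\begin{corollary}
Let $H$ be obtained by repeated substitutions from bipartite graphs and graphs satisfying Conjecture~\ref{conj}. There is $\delta>0$ such that \mis{} has a randomized quasi-polynomial-time $n^{1-\delta}$-approximation in $H$-free graphs.
\end{corollary}

\section{Tightness of the exponent}\label{sec:tight}

The lower bounds follow from a theorem of Bonnet, of which we state the case that we need.

\begin{theorem}[{\cite[Theorem 2]{Bonnet}}]\label{thm:bonnet}
Let $F$ be a graph with $v$ vertices and $e$ edges which contains a cycle, and let $\mu<1-\frac{v-2}{e-1}$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, \mis{} has no polynomial-time $n^\mu$-approximation in graphs that do not contain $F$ as a subgraph.
\end{theorem}

Its proof is a randomized polynomial-time reduction. So it also excludes quasi-polynomial algorithms, unless NP has randomized quasi-polynomial algorithms. Note that if $F$ is a subgraph of $H$, then graphs with no subgraph $F$ are $H$-free.

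Let $H_d$ be the incidence graph between a set of $d+1$ points and all its subsets. Theorem~\ref{thm:main} gives the ratio $\OPT^{1-1/d+\varepsilon}$ in $H_d$-free graphs.

\begin{corollary}
Assume that NP does not have randomized quasi-polynomial algorithms. Then no quasi-polynomial algorithm approximates \mis{}
\begin{enumerate}
\item within $n^{1-1/s-1/r}$ in $H$-free graphs, if $H$ contains $K_{s,r}$ as a subgraph and $r>s\ge2$;
\item within $n^{1-1/(d-3)}$ in $H_d$-free graphs, if $d\ge5$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first item, apply Theorem~\ref{thm:bonnet} to $F=K_{s,r}$, for which
\[
\frac{v-2}{e-1}=\frac{s+r-2}{sr-1}=\frac1s+\frac{(s-1)^2}{s(sr-1)}<\frac1s+\frac1r.
\]
For the second, let $F$ be the subgraph of $H_d$ induced by the points and the subsets of size $d-1$. It contains a cycle, and has $v=\binom{d+2}{2}$ vertices and $e=(d-1)\binom{d+1}{2}$ edges. Hence
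\[
\frac{v-2}{e-1}\le\frac ve=\frac{d+2}{d(d-1)}<\frac1{d-3}.\qedhere
\]
\end{proof}

Thus, for every $s\ge2$, the exponent $1-1/s$ cannot be lowered. This is not specific to bicliques. For fixed $s$ and $r$, almost all bipartite graphs with sides of sizes $s$ and $b$ contain $K_{s,r}$ as $b$ tends to infinity. For almost all of these graphs $H$, the best exponent achievable in quasi-polynomial time is therefore $1-1/s-o(1)$.

\section{Concluding remarks}

The main remaining question is whether Theorem~\ref{thm:main} holds in polynomial time, even with a worse exponent. This would prove Conjecture~\ref{conj} for all bipartite graphs. The most expensive step is the enumeration of $X$. Its only purpose is to ensure that the vertices of $J$ have few neighbors in the current part of the optimal solution, and it would be interesting to obtain this property without guessing.

Our exponent depends on the size of a side of $H$, whereas the lower bound of Theorem~\ref{thm:bonnet} depends on the density of the subgraphs of $H$. The two are far apart when $H$ is sparse. Can one find an independent set of size $\OPT^{\Omega(1/k)}$ when $H$ is bipartite and $k$-degenerate? By Theorem~\ref{thm:bonnet}, this would be optimal up to the constant in the exponent for every bipartite $H$ of degeneracy $k$. Already for $C_6$, we only know that the best exponent of $n$ in the ratio lies between $1/5$ and $1/2$.

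\end{document}
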